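\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\bA{\mathbb A}\def\E{\mathbb E}
\def\cK{\mathscr K}\def\cN{\mathscr N}\def\cM{\mathscr M}
\def\reg{\mathrm{reg}}\def\tor{\mathrm{tor}}
\def\dlog{\operatorname{dlog}}\def\ord{\operatorname{ord}}
\def\dv{\operatorname{div}}\def\Div{\operatorname{Div}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\l{\lambda}\def\ve{\varepsilon}\def\ot{\otimes}

\begin{document}
\title{Integral Regulators of $K_2$ of Hypergeometric Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
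\maketitle

\section{Introduction}
Hypergeometric fibrations (HG fibrations) were defined by Asakura and Otsubo
\cite{AO}. In \cite{A}, Asakura studied $K_2$ of the following two families of them:
\begin{align*}
&\text{Fermat type:}&&(x^n-1)(y^m-1)=1-t,\\
&\text{Gauss type:}&&y^N=x^{A_1}(1-x)^{A_2}(1-tx)^{N-A_2},\quad \gcd(N,A_1,A_2)=1.
\end{align*}
His main theorems express the Beilinson regulators of certain elements, modulo
$\Q(2)$, by hypergeometric functions ${}_3F_2$ and ${}_4F_3$. For the Gauss type,
his construction assumes $\gcd(N,A_1A_2)=1$ and does not produce symbols, and his
formula assumes $A_1\ne A_2$. He asks for explicit symbols \cite[Problem 4.4]{A}
and conjectures the formula for $A_1=A_2$ \cite[Conjecture 4.7]{A}.

In this paper we compute the regulator of \emph{every} element, on \emph{every}
integral cycle, modulo $\Z(2)$, with no condition on the parameters. We work with a
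class of fibrations $f:X\to\P^1$, called of toric type, which contains both
families. Let $X_\eta$ be the generic fiber, $K_2^T(X_\eta)$ the kernel of the tame
symbols, and
\[
\cK:=K_2^T(X_\eta)/K_2(\C(t)).
\]
Our results are the following.
\begin{itemize}
\item $\cK$ is generated by finitely many explicit symbols (Theorem
\ref{structure}). For the Fermat type it has rank $(n-1)(m-1)+\gcd(n,m)-1$ and
torsion of order $n^{m-1}m^{n-1}$. The elements of \cite{A} span a subgroup of rank
$(n-1)(m-1)$.
\item The map $\reg:\cK\to H^1(X_t,\C/\Z(2))$ is given by explicit hypergeometric
functions (Theorem \ref{main}, the main theorem). Problem 4.4 and Conjecture 4.7 of
\cite{A} are settled in Proposition \ref{xi} and Corollary \ref{conj}.
\item This map is injective for every $t\in\C\setminus\{0,1\}$ (Theorem \ref{inj}).
\item With rational coefficients, the rank of the space of regulators, the formula
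and the injectivity extend to all HG fibrations whose monodromy at $0$ or $\infty$
has the eigenvalue $1$ (Theorem \ref{general}).
\end{itemize}
We do not treat the remaining HG fibrations, and we prove nothing about $L$-values.

We mention the related works. In \cite[\S4.6]{A2} Asakura obtains elements for the
Gauss type as transfers from the Fermat type. These do not suffice integrally
(Remark \ref{transfer}). In \cite{A3} he extends the formula on a vanishing cycle to
higher dimension, again with rational coefficients. Golyshev and Kerr \cite{GK}
compute regulators of hypergeometric variations by Frobenius deformations, and Lemma
\ref{expansion} below is in that spirit. Non-vanishing of real regulators is due to
Otsubo \cite{O} for Fermat curves. Liu and de Jeu \cite{LJ} prove independence, by a
limit computation, for general members of families which include the Fermat type.
The idea of summing symbols along a chain of lattice bases, and the relation of such
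sums to generating functions of cones, are taken from Sharifi and Venkatesh
\cite{SV}.

\section{Hypergeometric Fibrations of toric type}
The base field is $\C$ and $i=\sqrt{-1}$. We write $F(a,b,c;x)$ for the Gauss
hypergeometric function, $B(a,b)$ for the beta function, $\psi=\Gamma'/\Gamma$, and
\[
\l:=1-t,\qquad S:=\P^1\setminus\{0,1,\infty\}.
\]
The local monodromies at $t=0,1,\infty$ are $T_0,T_1,T_\infty$.

\subsection{Definition}\label{def}
Let $M\subset\Q^2$ be a subgroup containing $\Z^2$ with finite index, and let
$T=\mathrm{Spec}\,\C[M]$. Denote by $w^\alpha$ the character attached to
$\alpha=(a,b)\in M$. Put $u=w^{(-1,0)}$ and $v=w^{(0,-1)}$, so that
$w^\alpha=u^{-a}v^{-b}$. We fiber $T$ by
\begin{equation}\label{pencil}
(u-1)(v-1)=1-t,\qquad\text{that is,}\qquad t=u+v-uv.
\end{equation}
The finite group $G=\{u=v=1\}\subset T$ acts on the fibers. Put
\[
I=M\cap(0,1)^2,\qquad I_0=\{\alpha\in I\mid a+b=1\},\qquad
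g=\sharp I,\qquad d=\sharp I_0+1.
\]
Then $I_0=\{(1-j/d,\,j/d)\mid 0<j<d\}$. We write $\bar\alpha=(1-a,1-b)$.

\begin{exmp}
The Fermat type is $M=\frac1n\Z\times\frac1m\Z$ with $u=x^n$, $v=y^m$. Here
$g=(n-1)(m-1)$ and $d=\gcd(n,m)$. The Gauss type is $M=\Z^2+\Z\cdot(A_1/N,A_2/N)$
with
\[
u=\frac1x,\qquad v=\frac{1-tx}{1-x},\qquad w^{(A_1/N,A_2/N)}=\frac{y}{1-tx}.
\]
Here $g=N+1-\gcd(N,A_1)-\gcd(N,A_2)$ and $d=\gcd(N,A_1+A_2)$.
\end{exmp}

Let $Z\supset T$ be a smooth projective toric surface on which $(u,v)$ is a morphism
to $\P^1\times\P^1$. A boundary component $Z_\nu$ corresponds to a surjection
$\nu:M\to\Z$, with $\ord_{Z_\nu}w^\alpha=\nu(\alpha)$. The four components which are
not contracted in $\P^1\times\P^1$ are denoted by $\{u=0\}$, $\{v=0\}$,
$\{u=\infty\}$, $\{v=\infty\}$. The base points of \eqref{pencil} are the points
over $(u,v)=(\infty,1)$ and $(1,\infty)$. At such a point $\l=z_1/z_2^{e}$ in
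suitable coordinates, and $e$ successive blow-ups resolve it. The last exceptional
curve is a section, and the others lie over $\infty$. We call the resulting morphism
$f:X\to\P^1$ the fibration of \emph{toric type} attached to $M$. Its fibers are as
follows.
\begin{itemize}
\item For $t\in S$ the fiber $X_t$ is smooth. Since $v=(t-u)/(1-u)$, it is a
connected $G$-covering of the $u$-line, unramified outside $u=0,t,1,\infty$.
\item $Y:=f^{-1}(1)$ is the closure of $\{u=1\}\cup\{v=1\}\subset T$. Its components
are smooth rational curves, which meet transversally at the points of $G$.
\item $f^{-1}(0)$ consists of the closure $Y_0$ of the irreducible curve
$u^{-1}+v^{-1}=1$ in $T$, and of the $Z_\nu$ lying over $(u,v)=(0,0)$. It is smooth
at the points not lying over $(0,0)$.
\item $Y_\infty:=f^{-1}(\infty)$ is a tree of rational curves. Indeed it is
connected, and it lies in the total transform of the chain of boundary components
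along which $u$ or $v$ has a pole.
\end{itemize}
The horizontal curves outside $T$ are $\{u=0\}$, $\{v=0\}$ and the above sections.

\subsection{Homology cycles and periods}
For $\ve=\sum_{P\in G}\ve_P[P]\in\Z[G]$ put $\ve(\alpha)=\sum\ve_Pw^\alpha(P)$. Let
$\Lambda\subset\Z[G]$ consist of the elements whose coefficients have sum zero on
each component of $Y$. Equivalently,
\[
\Lambda=\{\ve\mid \ve(\alpha)=0\text{ whenever $a\in\Z$ or $b\in\Z$}\}.
\]
Thus $\ve\mapsto(\ve(\alpha))_{\alpha\in I}$ identifies $\Lambda\ot\C$ with $\C^I$.

For $0<t<1$ define a loop $\delta$ and a path $\ell$ in $X_t$ by
\begin{align*}
\delta&:\ u=1-\sqrt\l\,e^{-is},\quad v=1-\sqrt\l\,e^{is}\qquad(0\le s\le2\pi),\\
\ell&:\ u=ts\qquad(0\le s\le1),
\end{align*}
where each $w^\alpha$ takes the principal value of $u^{-a}v^{-b}$. Put
$H=H_1(X_t,\Z)$.

\begin{lem}\label{homology}
$H=\Z[G]\delta\oplus\Lambda\ell$, and $X_t$ has genus $g$. Moreover
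$(T_1-1)H\subset\Z[G]\delta$ and $(T_0-1)H\subset\Lambda\ell$.
\end{lem}
\begin{proof}
The loops $P\delta$ are the vanishing cycles of the nodes of $Y$. They cut $X_t$
into planar pieces, one for each component of $Y$. Each piece contains exactly one
point with $u=0$ or $v=0$. The path $P\ell$ joins these points on the two sides of
$P\delta$, crossing it once. Hence $\Gamma=\bigcup P\ell$ is a copy of the dual graph
of $Y$, and $H_1(\Gamma,\Z)=\Lambda\ell$. The surface $X_t$ retracts onto $\Gamma$,
and the kernel on $H_1$ is spanned by the $P\delta$. This proves the first sentence.

The assertion on $T_1$ is the Picard--Lefschetz formula. For $t$ in a small disc
around $0$, the coverings of $\{|u|\ge1/2\}$ form a trivial family. So $(T_0-1)H$ is
carried by the inverse image of $\{|u|<1/2\}$, which deformation retracts onto
$\Gamma$.
\end{proof}

For $\alpha\in I$ put $\omega_\alpha=w^\alpha\,du/(1-u)$, a holomorphic form on $X_t$.

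\begin{lem}\label{periods}
For $\alpha\in I$ we have
\begin{align*}
\int_\delta\omega_\alpha&=2\pi i\,F(a,b,1;\l),\\
\int_\ell\omega_\alpha&=B(a,b)F(a,b,a+b;t)-\pi(\cot\pi a+\cot\pi b)F(a,b,1;\l).
\end{align*}
\end{lem}
\begin{proof}
The first formula follows from the binomial series for $u^{-a}$ and $v^{-b}$. By
Euler's integral,
\[
\int_\ell\omega_\alpha=t^{1-a-b}B(1-a,1-b)F(1-a,1-b,2-a-b;t).
\]
Thus both sides of the second formula satisfy the differential equation of
$F(a,b,1;\l)$. A solution is determined by its expansion $c_1\log\l+c_2+o(1)$ at
$\l=0$. By \cite[15.8.10]{NIST},
\begin{equation}\label{logseries}
B(a,b)F(a,b,a+b;1-\l)=-\sum_{n\ge0}\frac{(a)_n(b)_n}{n!^2}L_n\l^n,
\end{equation}
where $L_n:=\log\l+\psi(a+n)+\psi(b+n)-2\psi(1+n)$. Apply this to $\alpha$ and
$\bar\alpha$, and use $\psi(1-a)=\psi(a)+\pi\cot\pi a$.
\end{proof}

\begin{lem}\label{invariants}
An element of $H^1(X_t,\C/\Z(2))$ fixed by $T_\infty$ is fixed by $\pi_1(S)$. These
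elements form a finite group of order $\prod_{\alpha\in I}4\sin\pi a\,\sin\pi b$.
\end{lem}
\begin{proof}
By Poincar\'e duality we may work in $H\ot\C/\Z(2)$. If $T_0T_1x=x$, then
$(T_1-1)x=(T_0^{-1}-1)x$. This element lies in both summands given by Lemma
\ref{homology}, so it is zero. The same argument applies to $T_1T_0$.

By Lemma \ref{periods}, integration of the $\omega_\alpha$ maps $H\ot\C$ onto the
direct sum of the solution spaces of the $g$ hypergeometric equations. It is
bijective by dimension. So the eigenvalues of $T_\infty$ are $e^{2\pi ia}$ and
$e^{2\pi ib}$ for $\alpha\in I$, and the order is $|\det(T_\infty-1)|$.
\end{proof}

\subsection{Hypergeometric functions}
For $\alpha\in I$, integrating along rays, we put
\begin{align*}
\Phi_\alpha(\l)&=\int_\infty^\l F(a,b,1;s)\frac{ds}s&&(\l\notin[0,\infty)),\\
\Theta_\alpha(\l)&=\int_\infty^\l B(a,b)F(a,b,a+b;1-s)\frac{ds}s&&(\l\notin(-\infty,0]),\\
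\Psi_\alpha(\l)&=\Theta_\alpha(\l)-\pi(\cot\pi a+\cot\pi b)\Phi_\alpha(\l).
\end{align*}
Note that $\Psi_\alpha=\Theta_\alpha$ for $\alpha\in I_0$. Put also
\begin{align*}
\mathcal B_{a,b}&=\frac{\Gamma(a)\Gamma(b-a)}{a\,\Gamma(b)}\,\l^{-a}\,
{}_3F_2\left({a,a,a\atop1+a-b,a+1};\frac1\l\right),\\
\mathcal C_{a,b}&=\frac{\Gamma(b-a)}{a\,\Gamma(1-a)\Gamma(b)}\,(-\l)^{-a}\,
{}_3F_2\left({a,a,a\atop1+a-b,a+1};\frac1\l\right).
\end{align*}

\begin{lem}\label{expansion}
For $|\l|<1$ we have
\begin{align*}
\Phi_\alpha(\l)&=\log(-\l)+\psi(a)+\psi(b)-2\psi(1)
+ab\,\l\,{}_4F_3\left({a+1,b+1,1,1\atop2,2,2};\l\right),\\
\Theta_\alpha(\l)&=-\frac12\Big(L_0^2+\psi'(a)+\psi'(b)+\frac{\pi^2}3\Big)
-\sum_{n\ge1}\frac{(a)_n(b)_n}{n!^2}\Big(L_n-\frac1n\Big)\frac{\l^n}n.
\end{align*}
For $|\l|>1$ and $a\ne b$ we have $\Phi_\alpha=-\mathcal C_{a,b}-\mathcal C_{b,a}$ and
$\Theta_\alpha=-\mathcal B_{a,b}-\mathcal B_{b,a}$. For $|\l|>1$ and $a=b$ we have
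\[
\Phi_\alpha=(\partial_a-\partial_b)\big[(b-a)\mathcal C_{a,b}\big]\Big|_{b=a},\qquad
\Theta_\alpha=(\partial_a-\partial_b)\big[(b-a)\mathcal B_{a,b}\big]\Big|_{b=a}.
\]
\end{lem}
\begin{proof}
Integrating Barnes' formulas \cite[15.6.6, 15.6.7]{NIST} gives
\begin{align*}
\Phi_\alpha(\l)&=\frac1{2\pi i}\int\frac{\Gamma(a+s)\Gamma(b+s)\Gamma(-s)}
{\Gamma(a)\Gamma(b)\Gamma(1+s)}(-\l)^s\frac{ds}s,\\
\Theta_\alpha(\l)&=\frac1{2\pi i}\int\frac{\Gamma(a+s)\Gamma(b+s)\Gamma(-s)^2}
{\Gamma(a)\Gamma(b)}\l^s\frac{ds}s,
\end{align*}
along a vertical line with $-\min(a,b)<\re s<0$. For $|\l|<1$ move the line to the
right and sum the residues at $s=0,1,2,\dots$. For $|\l|>1$ and $a\ne b$ move it to
the left and sum the residues at $s=-a-n$ and $s=-b-n$. The integrals are continuous
in $(a,b)\in(0,1)^2$, and the two expressions in brackets are analytic there. Letting
$b\to a$ gives the last case.
\end{proof}

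\section{$K_2$ of HG fibrations of toric type}
The tame symbol along a curve $D$ is
\[
\partial_D\{h,h'\}=(-1)^{\ord h\cdot\ord h'}\,\big(h^{\ord h'}/h'^{\,\ord h}\big)\big|_D.
\]
We say that $\xi\in K_2(\C(T))$ is unramified along $D$ if $\partial_D\xi=1$. Thus
$K_2^T(X_\eta)$ consists of the elements unramified along all horizontal curves, and
$K_2^T(X_\eta)\ot\Q=H^2_\cM(X_\eta,\Q(2))$. We use three standard facts
\cite[Ch.\,III, V]{W}.
\begin{enumerate}
\item[(K1)] $\sum_D\dv(\partial_D\xi)=0$ as a $0$-cycle on $X$.
\item[(K2)] If $\xi$ is unramified along all curves through a smooth point of a
surface, then it is a sum of symbols of units at that point.
\item[(K3)] The elements unramified on $\bA^2$ form $K_2(\C)$. Those unramified on $T$
are generated by $K_2(\C)$ and the symbols $\{\kappa,w^\alpha\}$ and
$\{w^\alpha,w^\beta\}$, where $\kappa\in\C^\times$.
\end{enumerate}

\subsection{Construction of symbols}
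Choose $\alpha_0,\dots,\alpha_r\in M$ in the closed first quadrant, with $\alpha_0$ on
the $a$-axis and $\alpha_r$ on the $b$-axis, such that each $(\alpha_{j-1},\alpha_j)$
is a positively oriented basis of $M$. The Hirzebruch--Jung continued fraction of the
quadrant gives such a chain. For the Fermat type one takes $r=1$. Write
$w_j=w^{\alpha_j}$ and put (cf.\ \cite{SV})
\[
\theta=\{1-w_0,1-w_1\}+\sum_{j=2}^r\{1-w_{j-1},1-w_j^{-1}\}.
\]
For $P\in G$ let $\theta_P$ be obtained by replacing every $w_j$ with $w_j/w_j(P)$.
For $c\in\Lambda$ put
\begin{equation}\label{xidef}
\xi_c=\sum_{P\in G}c_P\,\theta_P,\qquad \hat c(\alpha)=\frac{c(-\alpha)}{\sharp G}.
\end{equation}

\begin{prop}\label{xi}
The element $\xi_c$ is unramified along every curve of $X$ other than the components
of $Y$ and the $Z_\nu$ over $(u,v)=(0,0)$. In particular $\xi_c\in K_2^T(X_\eta)$. The
multiple $\sharp G\cdot\xi_c$ is unramified on $X\setminus Y$. Moreover
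\begin{equation}\label{dlogxi}
\dlog\xi_c=\sum_{\alpha\in I}\hat c(\alpha)\frac{d\l}\l\wedge\omega_\alpha.
\end{equation}
\end{prop}
\begin{proof}
Let $D_j=\{w_j=1\}\subset T$. For $0<j<r$ we have
$\alpha_{j-1}+\alpha_{j+1}\in\Z\alpha_j$, so $w_{j-1}=w_{j+1}^{-1}$ on $D_j$ and
$\partial_{D_j}\theta=1$. Hence the only tame symbols of $\theta$ on $T$ are
\begin{equation}\label{tameT}
\partial_{D_0}\theta=(1-w_1)^{-1},\qquad\partial_{D_r}\theta=1-w_{r-1}.
\end{equation}

Next consider $Z_\nu$, and put $n_j=\nu(\alpha_j)$. If $n_0>0$, then for each $j\ge1$
either $n_{j-1}>0$, or $j\ge2$ and $n_j<0$. So every term of $\theta$ has an entry
equal to $1$ on $Z_\nu$, and $\theta$ is unramified there. The same holds if
$n_0=0<n_r$. If $n_0=0>n_r$, then $Z_\nu=\{v=0\}$ and $n_1=-1$. Only the first term
contributes, and it gives $(1-w_0)^{-1}$.

Let $\theta^*$ be minus the element formed from the reversed chain
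$\alpha_r,\dots,\alpha_0$. It also satisfies \eqref{tameT}. Both $\theta$ and
$\theta^*$ are unramified along the $Z_\nu$ with $n_0,n_r\ge0$. So $\theta-\theta^*$ is
unramified on a toric chart $\bA^2\subset Z$, and it lies in $K_2(\C)$ by (K3). The
preceding paragraph applied to $\theta^*$ shows that $\theta$ is unramified if
$n_r>0$, and that its tame symbol along $\{u=0\}$ is $1-w_r$.

The coefficients of $c$ have sum zero on each level set of $w_0$ and of $w_r$. Hence
$\xi_c$ is unramified along $\{u=0\}$ and $\{v=0\}$. There remain the $Z_\nu$ with
$n_0,n_r<0$, which are those over $(0,0)$. Along them $\xi_c$ has the tame symbol of
$\sum c_P\{-w_0/w_0(P),-w_1/w_1(P)\}$. Since $\sum c_P=0$, this is a $\sharp G$-th root
of unity.

It remains to treat the exceptional curves of $X\to Z$. Let $D$ be the closure of a
component $\{w_r=\zeta\}$ of $\{v=1\}$. By \eqref{tameT},
\begin{equation}\label{tameD}
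\partial_D\xi_c=h|_D,\qquad h:=\prod_{P\in G\cap D}\big(1-w_{r-1}/w_{r-1}(P)\big)^{c_P}.
\end{equation}
At the base point on $D$ we have $w_{r-1}=0$ and so $h=1$. By (K2),
$\xi_c-\{h,w_r-\zeta\}$ is a sum of symbols of units at this point. Therefore $\xi_c$
is unramified along every exceptional curve over it. The base points on $\{u=1\}$ are
treated in the same way.

Finally, $\dlog w_{j-1}\wedge\dlog w_j=(\sharp G)^{-1}\dlog u\wedge\dlog v$ for every
$j$. So $\dlog\theta$ is this form multiplied by
\[
\frac{w_0w_1}{(1-w_0)(1-w_1)}+\sum_{j=2}^r\frac{w_{j-1}}{(1-w_{j-1})(1-w_j)}
=\sum_{\alpha\in M,\ a,b>0}w^\alpha.
\]
The equality comes from cutting the open quadrant along the rays through the
$\alpha_j$. Hence
\[
\dlog\theta=\frac1{\sharp G}\sum_{\alpha\in M\cap(0,1]^2}
w^\alpha\frac{du\wedge dv}{(u-1)(v-1)}.
\]
Translating by $P$ and summing gives \eqref{dlogxi}, since $\hat c(\alpha)=0$ if $a=1$
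or $b=1$.
\end{proof}

The second family of symbols comes from the fiber $t=0$. Put $W=w^{(-1/d,1/d)}$, so
that $W^d=u/v$. Let $\rho$ run through the $d$ roots of $\rho^d=-1$. For a vector of
integers $k=(k_\rho)$ put $\mu=d^{-1}\sum k_\rho$, and let
\[
\Lambda'=\{k\mid(\mu,0)\in M\}\big/\,\Z\cdot(1,\dots,1).
\]
This is a free abelian group of rank $d-1$. For $k$ with $(\mu,0)\in M$ put
\begin{equation}\label{etadef}
h_k=\prod_\rho(1-W/\rho)^{k_\rho},\qquad
\eta_k=\Big\{h_k,\frac t{u^2}\Big\}+\Big\{w^{(\mu,0)},\frac tv\Big\}.
\end{equation}
For $\alpha=(1-j/d,\,j/d)\in I_0$ put $\hat k(\alpha)=-d^{-1}\sum k_\rho\rho^{-j}$. The
map $k\mapsto\hat k$ identifies $\Lambda'\ot\C$ with $\C^{I_0}$.

\begin{prop}\label{eta}
The element $\eta_k$ lies in $K_2^T(X_\eta)$ and is unramified along $Y$. We have
$\partial_{Y_0}\eta_k=w^{(\mu,0)}h_k$ and
\begin{equation}\label{dlogeta}
\dlog\eta_k=\sum_{\alpha\in I_0}\hat k(\alpha)\frac{dt}t\wedge\omega_\alpha.
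\end{equation}
\end{prop}
\begin{proof}
On $T$ the entries have zeros or poles only along $Y_0$ and the curves $W=\rho$. The
tame symbol along $Y_0$ is as stated. On $W=\rho$ we have $u+v=0$, hence $t/u^2=1$.

Let $e_1$ and $e_2$ be the orders of the zeros of $u$ and of $v$ on $X_\eta$. They are
also the orders of the poles. The two coordinate projections of $M$ are $e_1^{-1}\Z$
and $e_2^{-1}\Z$. Since $(-1/d,1/d)$, $(\mu,0)$ and hence $(0,\mu)$ lie in $M$, the
numbers $e_1/d$, $\mu e_1$, $\mu e_2$ are integers. At the points of $X_\eta$ outside
$T$, the tame symbols of the two terms of $\eta_k$ are
\[
\begin{array}{c|cccc}
(u,v)&(0,t)&(t,0)&(1,\infty)&(\infty,1)\\ \hline
\text{first term}&1&t^{-\mu e_2}&1&t^{\mu e_1}\\
\text{second term}&1&t^{\mu e_2}&1&t^{-\mu e_1}.
\end{array}
\]
In the last column we used $(-\rho)^{2e_1}=1$. Hence $\eta_k\in K_2^T(X_\eta)$.

Expanding $\log h_k$ in powers of $W$ and using $W^j=u\,w^{(1-j/d,\,j/d)}$, we get
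\[
\dlog h_k=\mu\dlog\Big(1+\frac uv\Big)
+\sum_{\alpha\in I_0}\hat k(\alpha)\frac{u\,w^\alpha}{1+u/v}\dlog\frac uv.
\]
The terms of $\dlog\eta_k$ with the factor $\mu$ cancel, because
\[
\Big\{1+\frac uv,\frac t{u^2}\Big\}+\Big\{\frac1u,\frac tv\Big\}
=\Big\{\frac1u+\frac1v,\,1-\frac1u-\frac1v\Big\}=0.
\]
Now \eqref{dlogeta} follows from
\[
\dlog\frac uv\wedge\dlog\frac t{u^2}=-\frac{u+v}t\dlog u\wedge\dlog v
=\Big(1+\frac uv\Big)\frac{dt}t\wedge\frac{du}{u(1-u)}.\qedhere
\]
\end{proof}

\subsection{The structure of $\cK$}
Let $\widetilde Y_0$ be the normalization of $Y_0$. Let $\mathscr U$ be the group of
nonzero rational functions on $\widetilde Y_0$ whose zeros and poles lie over
$(u,v)=(0,0)$.

\begin{lem}\label{units}
The map $k\mapsto w^{(\mu,0)}h_k$ is an isomorphism $\Lambda'\to\mathscr U/\C^\times$.
\end{lem}
\begin{proof}
Put $U=1/u$ and $V=1/v$. Then $\widetilde Y_0$ is a $G$-covering of the line $U+V=1$.
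The inertia group at $U=\infty$ is generated by the element $\sigma\in G$ with
$w^\alpha(\sigma)=e^{2\pi i(a+b)}$. It fixes every point over $U=\infty$. So each
$\varphi\in\mathscr U$ is an eigenvector of $\sigma$, that is, a character $w^\beta$
times a $\sigma$-invariant function.

Since $U(1+W^d)=1$, the fixed field of $\sigma$ is $\C(U,W)=\C(W)$. The values
$W=0,\infty,\rho$ correspond to $V=0$, $U=0$, $U=\infty$ respectively. Hence, up to a
constant, $\varphi=w^{(a,b)}h_k$ for some $(a,b)\in M$ and $k\in\Z^d$. Such a function
has no zero or pole over $V=0$ and $U=0$ if and only if $b=0$ and $a=\mu$. Its order
at a point with $W=\rho$ is then a positive multiple of $k_\rho-\mu$. So it is constant
if and only if all $k_\rho$ are equal.
\end{proof}

Let $\xi\in K_2^T(X_\eta)$. By (K1), its tame symbols have zeros and poles only at
singular points of the reduced fibers. They are therefore constant on the smooth
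fibers. They are also constant on the components of the tree $Y_\infty$, by induction
from the leaves. For $P\in G$ let $c_P$ be the order at $P$ of $\partial_D\xi$, where $D$
is the component of $\{v=1\}$ through $P$. On the other branch the order is $-c_P$.
Hence $c=\sum c_P[P]$ lies in $\Lambda$. Finally $\partial_{Y_0}\xi\in\mathscr U$
defines $k\in\Lambda'$. We call $(c,k)$ the \emph{boundary} of $\xi$. It vanishes on
$K_2(\C(t))$.

\begin{thm}\label{structure}
The boundary gives an exact sequence
\[
0\longrightarrow\cK_\tor\longrightarrow\cK\longrightarrow\Lambda\oplus\Lambda'
\longrightarrow0,
\]
in which $\xi_c+\eta_k$ maps to $(c,k)$. In particular $\cK$ has rank $g+d-1$. The
torsion subgroup $\cK_\tor$ consists of the symbols $\{e^{2\pi i/n},h\}$ with $n\ge1$
and $\dv(h)\in n\Div(X_\eta)$.
\end{thm}
\begin{proof}
The boundary of $\xi_c$ is $(c,0)$ by Proposition \ref{xi} and \eqref{tameD}. That of
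$\eta_k$ is $(0,k)$ by Proposition \ref{eta}. The symbols in the last sentence are
torsion elements of $K_2^T(X_\eta)$, and $\Lambda\oplus\Lambda'$ is torsion free. So it
remains to show that an element $\xi$ with boundary zero is such a symbol modulo
$K_2(\C(t))$.

All tame symbols of $\xi$ along curves in $T$ are constant, and $\C[M]$ is factorial.
By (K3),
\[
\xi\equiv\sum_j\{\kappa_j,h_j\}+l\,\{w_0,w_1\}\pmod{K_2(\C)}
\]
with $\kappa_j\in\C^\times$, $h_j\in\C(T)^\times$ and $l\in\Z$. The tame symbol along
$\{v=0\}$ is a constant times $w_0^{-l}$, so $l=0$. The group
$\C(T)^\times/\C(t)^\times$ embeds in the free abelian group $\Div(X_\eta)$. By the
theory of elementary divisors we may assume that $\dv(h_j)=n_jE_j$, where $n_j\ge1$
and the $E_j$ are part of a basis. Then $\xi\in K_2^T(X_\eta)$ means that
$\kappa_j^{n_j}=1$ for all $j$. Let $n$ be a common multiple of the $n_j$, and write
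$\kappa_j=e^{2\pi im_j/n_j}$. Then $\xi\equiv\{e^{2\pi i/n},\prod h_j^{m_jn/n_j}\}$.
\end{proof}

\begin{rem}\label{transfer}
For the Gauss type with $\gcd(N,A_1A_2)=1$, the group $\Lambda$ is the augmentation
ideal of $\Z[G]$, and $G$ is cyclic of order $N$. The transfer from the Fermat type
with $n=m=N$ acts on $c$ by push-forward. It yields only the square of this ideal,
which has index $N$.
\end{rem}

\section{Regulators of $K_2$ of HG fibrations of toric type}
\subsection{The regulator modulo $\Z(2)$}
Let $\xi=\sum\{h,h'\}$, and let $\gamma$ be a loop with origin $O$ avoiding the zeros
and poles of the entries. The Beilinson regulator is
\[
\langle\reg(\xi)\mid\gamma\rangle
=\sum\int_\gamma\big(\log h\,\dlog h'-\log h'(O)\dlog h\big)\in\C/\Z(2),
\]
where $\Z(2)=(2\pi i)^2\Z$. On the open set where $\xi$ is unramified, this is
$2\pi i$ times the logarithm of the holonomy of a line bundle with connection, whose
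curvature is $\dlog\xi/2\pi i$ \cite{D2}. On a small loop around a curve $D$ it tends
to $2\pi i\log\partial_D\xi$. Hence, if $\Delta$ is a $2$-chain which meets only curves
with constant tame symbol and $\gamma=\partial\Delta$, then
\begin{equation}\label{stokes}
\langle\reg(\xi)\mid\gamma\rangle
=\int_\Delta\dlog\xi+2\pi i\sum_D(\Delta\cdot D)\log\partial_D\xi.
\end{equation}

Subtracting symbols $\{\kappa,t-t_0\}$, we always represent an element of $\cK$ by a
$\xi$ unramified over $S$. Restriction to $X_t$ then defines
\[
\reg:\cK\longrightarrow H^1(X_t,\C/\Z(2))\qquad(t\in S).
\]
If $\dlog\xi=dt\wedge\omega$, then \eqref{stokes} gives, as in
\cite[Proposition 3.1]{A},
\begin{equation}\label{derivative}
\frac d{dt}\langle\reg(\xi)\mid\gamma_t\rangle=\int_{\gamma_t}\omega.
\end{equation}

\begin{lem}\label{torsion}
The regulator maps $\cK_\tor$ isomorphically onto the $\pi_1(S)$-invariant part of
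$H^1(X_t,\C/\Z(2))$. In particular
$\sharp\cK_\tor=\prod_{\alpha\in I}4\sin\pi a\,\sin\pi b$.
\end{lem}
\begin{proof}
By Lemma \ref{invariants} the invariant part is finite. It is thus identified with the
group of $\C(t)$-rational torsion points of the Jacobian of $X_\eta$. Since $f$ has a
section, this group is $\mathrm{Pic}(X_\eta)_\tor$. The regulator of
$\{e^{2\pi i/n},h\}$ is $\gamma\mapsto(2\pi i/n)\int_\gamma\dlog h$, which is the Kummer
class of the divisor $\dv(h)/n$. This proves surjectivity. If that divisor is
principal, then $h$ is an $n$-th power times an element of $\C(t)$, and the symbol is
zero in $\cK$.
\end{proof}

\subsection{Main Theorem}
We transport the cycles from the interval $0<t<1$ through the upper or the lower half
plane. For real $t\ne0,1$, the functions below are understood as boundary values from
that half plane. By Lemma \ref{homology}, the following formulas cover all of
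$H_1(X_t,\Z)$. The functions in them are evaluated in Lemma \ref{expansion}.

\begin{thm}\label{main}
Let $f$ be any fibration of toric type, and let $\xi\in\cK$ have boundary $(c,k)$.
There is a unique $\xi_\tor\in\cK_\tor$ such that $\xi^\circ:=\xi-\xi_\tor$ has a
representative unramified along $Y_\infty$. For $\xi=\xi_c$ we have $\xi_\tor=0$. For
every $t\in S$ the following hold in $\C/\Z(2)$. If $\ve\in\Z[G]$, then
\begin{multline}\label{maindelta}
\langle\reg(\xi^\circ)\mid\ve\delta\rangle
=2\pi i\sum_{\alpha\in I}\hat c(\alpha)\ve(\alpha)\Phi_\alpha(1-t)\\
+2i\sum_{\alpha\in I_0}\hat k(\alpha)\ve(\alpha)\sin(\pi a)\Psi_\alpha(t).
\end{multline}
If $\ve\in\Lambda$, then
\begin{multline}\label{mainell}
\langle\reg(\xi^\circ)\mid\ve\ell\rangle
=\sum_{\alpha\in I}\hat c(\alpha)\ve(\alpha)\Psi_\alpha(1-t)\\
+\sum_{\alpha\in I_0}\hat k(\alpha)\ve(\alpha)\frac{\pi}{\sin\pi a}\Phi_\alpha(t).
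\end{multline}
The regulator of $\xi_\tor$ is locally constant in $t$. For $|\l|>1$ it is
\begin{equation}\label{maintor}
\langle\reg(\xi_\tor)\mid\gamma\rangle
=2\pi i\sum_{D\subset Y_\infty}(\Delta\cdot D)\log\partial_D\xi,
\end{equation}
where $\Delta$ is any $2$-chain in $f^{-1}(1<|\l|\le\infty)$ with
$\partial\Delta=\gamma$.
\end{thm}
\begin{proof}
Put $\mathscr X=f^{-1}(1<|\l|\le\infty)$ and $\mathscr X^*=\mathscr X\setminus Y_\infty$.
The space $\mathscr X$ deformation retracts onto the tree of rational curves
$Y_\infty$. So $H_1(\mathscr X,\Z)=0$, and $H_2(\mathscr X,\Z)$ is generated by the
components of $Y_\infty$. The tame symbols of $\xi$ along these components are
constant. Hence $\dlog\xi$ is a holomorphic $2$-form on $\mathscr X$, and its periods on
$H_2(\mathscr X,\Z)$ vanish.

For a $1$-cycle $\gamma$ in $\mathscr X^*$, choose a $2$-chain $\Delta$ in $\mathscr X$
with $\partial\Delta=\gamma$, and put
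\[
\chi_\xi(\gamma)=\langle\reg(\xi)\mid\gamma\rangle-\int_\Delta\dlog\xi.
\]
This does not depend on $\Delta$. By \eqref{stokes} it equals the right hand side of
\eqref{maintor}, and it defines a homomorphism
$\chi_\xi:H_1(\mathscr X^*,\Z)\to\C/\Z(2)$. Let $\tau_\xi\in H^1(X_t,\C/\Z(2))$ be its
restriction to a fiber. It is fixed by $T_\infty$, and it depends only on the class of
$\xi$ in $\cK$.

We claim that $\tau_\xi=0$ if and only if $\xi$ has a representative unramified along
$Y_\infty$. The ``if'' part is clear. If $\tau_\xi=0$, then $\chi_\xi$ factors through
$H_1$ of the punctured disc. Evaluating it on small loops around the components $D$
gives $\partial_D\xi=\kappa^{m_D}$, where $m_D$ is the multiplicity of $D$ in $Y_\infty$
and $\kappa$ does not depend on $D$. Then $\xi-\{\kappa,\l^{-1}\}$ is unramified along
$Y_\infty$.

By Lemmas \ref{invariants} and \ref{torsion} there is a unique $\xi_\tor\in\cK_\tor$
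with $\reg(\xi_\tor)=\tau_\xi$. On torsion elements $\dlog$ vanishes, so $\tau$ and
$\reg$ agree on them. Hence $\xi_\tor$ is the unique torsion element with
$\tau_{\xi-\xi_\tor}=0$. This proves the first assertion and \eqref{maintor}. By
Proposition \ref{xi}, $\xi_\tor=0$ for $\xi=\xi_c$.

By Theorem \ref{structure}, \eqref{dlogxi} and \eqref{dlogeta}, we have
$\dlog\xi^\circ=dt\wedge\omega$ with
\[
\omega=\frac1{t-1}\sum_{\alpha\in I}\hat c(\alpha)\omega_\alpha
+\frac1t\sum_{\alpha\in I_0}\hat k(\alpha)\omega_\alpha.
\]
Let $|\l|>1$ and $\gamma_t\in H_1(X_t,\Z)$. The inverse image of the closed ray from
$\l$ to $\infty$ also deformation retracts onto $Y_\infty$. So we may take for $\Delta$
a semialgebraic chain lying over this ray. Its slice over a general point $s$ is
homologous to the transport $\gamma_s$ of $\gamma_t$, and $\dlog\xi^\circ$ restricts to
zero on $Y_\infty$. Since $\tau_{\xi^\circ}=0$, Fubini's theorem gives
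\[
\langle\reg(\xi^\circ)\mid\gamma_t\rangle
=\int_\infty^t\Big(\int_{\gamma_s}\omega\Big)ds\quad\text{in }\C/\Z(2).
\]
By \eqref{derivative} this holds in the whole half plane. Now insert Lemma
\ref{periods}. For $\alpha\in I_0$ we have $B(a,b)=\pi/\sin\pi a$ and
$\cot\pi a+\cot\pi b=0$. We obtain \eqref{maindelta} and \eqref{mainell}.
\end{proof}

\begin{exmp}
For the Fermat type take $c=([1]-[(\nu_1,1)])([1]-[(1,\nu_2)])$, where
$(\nu_1,\nu_2)\in\mu_n\times\mu_m=G$. Then
\[
\xi_c=\Big\{\frac{x-1}{x-\nu_1},\frac{y-1}{y-\nu_2}\Big\},\qquad
\hat c\Big(1-\frac pn,1-\frac qm\Big)=\frac{(1-\nu_1^{-p})(1-\nu_2^{-q})}{nm}.
\]
Thus the formulas of \cite[Remark 3.3, Theorem 3.4]{A} give the regulator modulo
$\Z(2)$, once $\log(1-t)$ is replaced with $\log(t-1)$. The rational cycles of
\cite[Theorem 3.6]{A} have periods $B(a,b)F(a,b,a+b;t)$, so their regulators are given
by $\Theta_\alpha$. Lemma \ref{expansion} removes the hypothesis $a\ne b$ made there.
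\end{exmp}

\begin{cor}\label{conj}
Let $f$ be of Gauss type with arbitrary $N,A_1,A_2$. Let
$\xi\in H^2_\cM(X\setminus Y,\Q(2))$. Then
$\dlog\xi=\sum_{\alpha\in I}x_\alpha\frac{dt}{t-1}\wedge\omega_\alpha$ with constants
$x_\alpha$, and for $\ve\in\Q[G]$ and $|1-t|<1$ we have, modulo $\Q(1)$,
\begin{multline*}
\frac1{2\pi i}\langle\reg(\xi)\mid\ve\delta\rangle
=\sum_{\alpha\in I}x_\alpha\ve(\alpha)\Big[\log(1-t)+\psi(a)+\psi(b)-2\psi(1)\\
+ab(1-t)\,{}_4F_3\Big({a+1,b+1,1,1\atop2,2,2};1-t\Big)\Big].
\end{multline*}
\end{cor}
\begin{proof}
Since $\xi$ is unramified along $Y_0$, it equals $\xi_c$ in $\cK\ot\Q$ for some
$c\in\Lambda\ot\Q$, and $x_\alpha=\hat c(\alpha)$. Apply \eqref{maindelta} and Lemma
\ref{expansion}. The sign inside the logarithm does not matter, because
$\sum\hat c(\alpha)\ve(\alpha)=\sum c_P\ve_P\in\Q$.
\end{proof}

The cycle $\gamma_1$ of \cite[Theorem 4.6]{A} is of the form $\ve\delta$. So the case
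$A_1=A_2$ proves \cite[Conjecture 4.7]{A}, up to the overall sign, which depends on the
normalization of the regulator.

\subsection{Injectivity on every fiber}
\begin{lem}\label{positive}
Let $z\in\C^\times$. On the branch cuts, take boundary values from either side.
\begin{enumerate}
\item[(1)] For $\alpha\in I$ we have $\re(\Phi_\alpha(z)+\Phi_{\bar\alpha}(z))<0$.
\item[(2)] For $\alpha\in I_0$ we have $|\im\Theta_\alpha(z)|\le-\pi\re\Phi_\alpha(z)$.
The inequality is strict unless $z$ is a negative real number.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mathsf x_a$ be a random variable on $(0,1)$ with density
$\pi^{-1}\sin(\pi a)\,x^{a-1}(1-x)^{-a}$. Its moments are $(a)_n/n!$. Let $\mathsf y_b$ be
an independent variable with the law of $\mathsf x_b$. Then
$F(a,b,1;z)=\E\,(1-z\mathsf x_a\mathsf y_b)^{-1}$, and hence
\[
\Phi_\alpha(z)=-\E\log\Big(1-\frac1{z\,\mathsf x_a\mathsf y_b}\Big).
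\]
Put $J_a(x)=\E\log|1-x/\mathsf x_a|$ for $x>0$, and put $s=1/|z|$. The triangle
inequality gives
\begin{equation}\label{lower}
-\re\Phi_\alpha(z)\ge\E\,J_a(s/\mathsf y_b)=\E\,J_b(s/\mathsf x_a).
\end{equation}
Integrate $\E\,(x-\mathsf x_a)^{-1}=x^{-1}(1-1/x)^{-a}$ from $0$ and take real parts.
This shows that
\[
J_a(x)=\pi\cot(\pi a)\,\mathrm{Prob}(\mathsf x_a\le x)\qquad(0<x\le1),
\]
and that $J_a$ is strictly increasing on $[1,\infty)$.

Let $a\le1/2$. The ratio of the densities of $\mathsf x_a$ and $\mathsf x_{1-a}$ is
non-increasing, so
\begin{equation}\label{order}
\mathrm{Prob}(\mathsf x_a\le x)\ge\mathrm{Prob}(\mathsf x_{1-a}\le x).
\end{equation}
Therefore $J_a$ is non-decreasing, and both $J_a$ and $J_a+J_{1-a}$ are non-negative,
and positive on $(1,\infty)$.

Exchanging $\alpha$ and $\bar\alpha$ if necessary, we may assume $a\le1/2$. Note that
$s/\mathsf y_b>1$ with positive probability, and likewise for the other variables. If
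$b\ge1/2$, then \eqref{lower} shows that each of the two real parts is negative; use
$J_a$ for $\alpha$ and $J_{1-b}$ for $\bar\alpha$. If $b<1/2$, then \eqref{order} for $b$
gives $\E J_a(s/\mathsf y_b)\ge\E J_a(s/\mathsf y_{1-b})$. Hence
\[
-\re(\Phi_\alpha(z)+\Phi_{\bar\alpha}(z))\ge\E\,(J_a+J_{1-a})(s/\mathsf y_{1-b})>0.
\]

(2) Here $\Phi_{\bar\alpha}=\Phi_\alpha$, so $\re\Phi_\alpha<0$ by (1). By complex
conjugation it is enough to treat the upper half plane. The functions
$H_\pm=-\pi\re\Phi_\alpha\pm\im\Theta_\alpha$ are harmonic there. They are continuous up
to $\R\setminus\{0\}$, tend to $0$ at $\infty$, and are $O(\log^2|z|)$ at $0$. On the
positive axis $\Theta_\alpha$ is real, so $H_\pm>0$. On the negative axis,
\eqref{logseries} and analytic continuation give
$\im B(a,b)F(a,b,1;1-z)=-\pi F(a,b,1;z)$. Hence $\im\Theta_\alpha=-\pi\Phi_\alpha$ and
$H_\pm\ge0$ there. By the Phragm\'en--Lindel\"of principle and the strong maximum
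principle, $H_\pm>0$ in the open half plane.
\end{proof}

\begin{thm}\label{inj}
For every $t\in\C\setminus\{0,1\}$, both maps
\[
\im\reg:\cK\ot\R\longrightarrow H^1(X_t,\R),\qquad
\reg:\cK\longrightarrow H^1(X_t,\C/\Z(2))
\]
are injective.
\end{thm}
\begin{proof}
By Lemma \ref{torsion} it is enough to treat the first map. Let
$(c,k)\in(\Lambda\oplus\Lambda')\ot\R$ lie in its kernel. We have
\[
\overline{\ve(\alpha)}=\ve(\bar\alpha),\qquad
\overline{\hat c(\alpha)}=\hat c(\bar\alpha),\qquad
\overline{\hat k(\alpha)}=-\hat k(\bar\alpha).
\]
A sum $\sum_{\alpha\in I}\ve(\alpha)x_\alpha$ is real for all $\ve\in\Lambda$ only if
$x_\alpha=\overline{x_{\bar\alpha}}$ for all $\alpha$. We apply this to
\eqref{maindelta} and \eqref{mainell}.

If $\alpha\notin I_0$, then \eqref{maindelta} gives
$\hat c(\alpha)\big(\Phi_\alpha(\l)+\overline{\Phi_{\bar\alpha}(\l)}\big)=0$. So
$\hat c(\alpha)=0$ by Lemma \ref{positive} (1).

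If $\alpha\in I_0$, then $\Phi_{\bar\alpha}=\Phi_\alpha$ and
$\Psi_{\bar\alpha}=\Psi_\alpha=\Theta_\alpha$. With $q=\pi^{-1}\sin\pi a$ we get
\begin{align*}
\hat c(\alpha)\re\Phi_\alpha(\l)+iq\,\hat k(\alpha)\im\Theta_\alpha(t)&=0,\\
iq\,\hat c(\alpha)\im\Theta_\alpha(\l)+\hat k(\alpha)\re\Phi_\alpha(t)&=0.
\end{align*}
The determinant of this system is
\[
\re\Phi_\alpha(\l)\re\Phi_\alpha(t)+q^2\im\Theta_\alpha(\l)\im\Theta_\alpha(t).
\]
Since $\l+t=1$, at most one of $\l$ and $t$ is a negative real number. So the
determinant is positive by Lemma \ref{positive}. Hence $\hat c=0$ and $\hat k=0$.
\end{proof}

\section{Regulators of $K_2$ of other HG fibrations}
Let $f':X'\to\P^1$ be a HG fibration over $\C$ with multiplication by $(R,e)$, where
$e:R\to E$ \cite[\S2.1]{A}. Thus $V=(R^1f'_*\Q)(e)$ is a local system on $S$ of rank two
over the number field $E$, on which $T_1$ is unipotent and nontrivial. For
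$\sigma:E\hookrightarrow\C$ put $V_\sigma=V\ot_{E,\sigma}\C$. Let $\cN(V)$ be the space of
the sections
\[
t\longmapsto\reg(\xi|_{X'_t})(e)\in V_t\ot\C/\Q(2),\qquad\xi\in H^2_\cM(X'_\eta,\Q(2)),
\]
defined at first for all but finitely many $t$.

\begin{thm}\label{general}
Suppose that $T_0$ has the eigenvalue $1$ on $V$.
\begin{enumerate}
\item[(1)] $\dim_E\cN(V)=2$ if $T_0$ is unipotent, and $\dim_E\cN(V)=1$ otherwise.
\item[(2)] Write the eigenvalues of $T_\infty$ on $V_\sigma$ as $e^{2\pi ia},e^{2\pi ib}$
with $\alpha_\sigma=(a,b)\in(0,1)^2$. The value of an element of $\cN(V)$ on a rational
cycle is, modulo $\Q(2)$, a $\overline\Q$-linear combination of the functions
$\pi\Phi_{\alpha_\sigma}$ and $\Psi_{\alpha_\sigma}$ at $1-t$ and, if $T_0$ is
unipotent, at $t$.
\item[(3)] The real regulator $\cN(V)\ot_\Q\R\to V_t\ot\R$ is injective for every
$t\in S$.
\end{enumerate}
\end{thm}
\begin{proof}
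Each $V_\sigma$ is semisimple \cite[4.2.6]{D1}, and $T_1$ is not. So $V_\sigma$ is
irreducible, and $T_0-1$ has rank one. Suppose $T_0T_1x=x$ with $x\ne0$. Then
$(T_1-1)x=(T_0^{-1}-1)x$. Either this vector is zero and $x$ is invariant, or it spans
an invariant line. Both are impossible. So the eigenvalues of $T_\infty$ are different
from $1$, and they are roots of unity by the monodromy theorem.

Let $f$ be of Fermat type, with $n=m$ a common order of these roots, and put
$V'=R^1f_*\Q$. An irreducible local system of rank two on $S$ is determined by the
characteristic polynomials of $T_0,T_1,T_\infty$. By Lemma \ref{periods}, each
$V_\sigma$ is therefore isomorphic to a $G$-eigenspace of $V'_\C$. So $V$ is a direct
summand of a power of $V'$.

We claim that every morphism of local systems between $V$ and $V'$, in either
direction, respects the Hodge structures. These morphisms form a Hodge structure of
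weight zero \cite[4.1.2]{D1}. A complex morphism of type $(1,-1)$ or $(-1,1)$ kills
$H^{1,0}$ or $H^{0,1}$ of the source. The source is the sum of its irreducible
eigenspaces. Each of them is non-unitary, so it meets both $H^{1,0}$ and $H^{0,1}$.
Hence such a morphism is zero, and the claim follows.

These morphisms thus come from homomorphisms of Picard schemes up to isogeny
\cite[4.4.3]{D1}, and hence from correspondences between $X_\eta$ and $X'_\eta$. If
$\dim X'_\eta>1$, then for $V\to V'$ one first restricts to a smooth complete
intersection curve, on which $H^1$ injects. The regulator commutes with
correspondences. Consequently $\cN(V)$ is the corresponding direct summand of a power
of $\cN(V')=\cK\ot\Q$, and $\cN(V)\ot_{E,\sigma}\C$ is isomorphic to the corresponding
eigenspace of $\cK\ot\C$.

By Theorem \ref{structure}, \eqref{dlogxi} and \eqref{dlogeta}, the eigenspace for
$\alpha\in I$ has dimension $2$ if $a+b=1$, and dimension $1$ otherwise. The condition
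$a+b=1$ means $\det T_0=1$. This proves (1). Assertions (2) and (3) follow from Theorems
\ref{main} and \ref{inj}.
\end{proof}

\begin{rem}
If $T_\infty$ has the eigenvalue $1$, replace $t$ with $1/t$. The three elliptic
fibrations of \cite[\S5]{A} have multiplicative reduction at $t=0$ and $t=1$. One
element is given there for each of them. By Theorem \ref{general} the space of
regulators has dimension exactly two, and its real regulators span $H^1(X'_t,\R)$ for
every $t\in S$. Our method does not apply when neither $T_0$ nor $T_\infty$ has the
eigenvalue $1$. That case involves the $K_1$-regulators studied in \cite{AO}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{A} M. Asakura, \emph{Regulators of $K_2$ of hypergeometric fibrations},
Res. Number Theory \textbf{4} (2018); arXiv:1703.10362. We follow the numbering of the
arXiv version.
\bibitem{A2} M. Asakura, \emph{New $p$-adic hypergeometric functions and syntomic
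regulators}, arXiv:1811.03770.
\bibitem{A3} M. Asakura, \emph{A generalization of the Ross symbols in higher
$K$-groups and hypergeometric functions I}, arXiv:2003.10652.
\bibitem{AO} M. Asakura and N. Otsubo, \emph{CM periods, CM regulators and
hypergeometric functions, II}, arXiv:1503.08894.
\bibitem{D1} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40}
(1971), 5--57.
\bibitem{D2} P. Deligne, \emph{Le symbole mod\'er\'e}, Publ. Math. IH\'ES \textbf{73}
(1991), 147--181.
\bibitem{GK} V. Golyshev and M. Kerr, \emph{The arithmetic of Calabi--Yau motives and
mobile higher regulators}, arXiv:2409.19549.
\bibitem{LJ} H. Liu and R. de Jeu, \emph{On $K_2$ of certain families of curves},
arXiv:1402.4822.
\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical
Functions}, Cambridge Univ. Press, 2010.
\bibitem{O} N. Otsubo, \emph{On the regulator of Fermat motives and generalized
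hypergeometric functions}, arXiv:0909.3002.
\bibitem{SV} R. Sharifi and A. Venkatesh, \emph{Eisenstein cocycles in motivic
cohomology}, arXiv:2011.07241.
\bibitem{W} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. \textbf{145}, Amer. Math.
Soc., 2013.
\end{thebibliography}
\end{document}
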